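\documentclass[a4paper,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\Lring}{\mathcal{L}_{\mathrm{ring}}}
\newcommand{\Lval}{\mathcal{L}_{\mathrm{val}}}

\title[Existential transfer for formally smooth valuation rings]{A short proof of existential transfer for formally smooth henselian valuation rings}
\author{Claude}
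\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Dittmann has shown, under the consequence (R4) of local uniformisation, that the residue field of a henselian
  non-trivially valued field determines its existential theory over a subfield $C$ of the valuation ring,
  provided that this ring is formally smooth over $C$.
  We give a short proof which starts from the lifting property defining formal smoothness.
  It needs neither Kähler differentials nor the structure theory of complete local rings,
  and it does not rely on the previously known case of residue fields separable over $C$.
\end{abstract}

\maketitle

\section{Introduction}

The analogue of Hilbert's tenth problem for a field such as $\mathbb{F}_p(\!(t)\!)$ leads to a general question:
is the existential theory of a henselian valued field determined by that of its residue field?
For non-trivial valuations in equal characteristic, and sentences without parameters,
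Anscombe and Fehm proved that it is \cite[Corollary~1.2]{AF16}.
Parameters from an arbitrary trivially valued subfield were treated by Anscombe, Dittmann and Fehm,
subject to a separability condition and to a hypothesis (R4), which we recall in Section~\ref{sec:main}.

Fix a field $C$. A \emph{valued field over $C$} is a valued field $(K,v)$ whose valuation ring $\OO_v$ contains $C$.
We write $\mm_v$ for the maximal ideal and $Kv$ for the residue field, which is again an extension of $C$.
Existential theories $\Th_\exists$ are always taken with constants for the elements of $C$.
For fields the language is that of rings, $\Lring(C)$;
for valued fields it is $\Lval(C)$, which has an additional predicate $\OO$ for the valuation ring.

\begin{theorem}[{\cite[Corollary~4.16]{ADF23}}]\label{thm:adf}
  Suppose that (R4) holds.
  If $(K,v)$ and $(L,w)$ are henselian non-trivially valued fields over $C$ whose residue fields are separable over $C$, then
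  \[ \Th_\exists(K,v) = \Th_\exists(L,w) \iff \Th_\exists(Kv) = \Th_\exists(Lw). \]
\end{theorem}

Separability cannot simply be dropped \cite[Example~1.4]{Dit26}.
It does, however, fail in cases of arithmetic interest, notably for non-principal ultraproducts of the completions of a global function field $C$.
After work of Dittmann and Fehm on such ultraproducts \cite[Section~6]{DF24},
Dittmann found that formal smoothness (Definition~\ref{def:fs}) can take its place.
The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}[{\cite[Theorem~1.5]{Dit26}; Corollary~\ref{cor:ake} below}]\label{thm:main}
  Suppose that (R4) holds.
  If $(K,v)$ and $(L,w)$ are henselian non-trivially valued fields over $C$ whose valuation rings are formally smooth over $C$, then
  \[ \Th_\exists(K,v) = \Th_\exists(L,w) \iff \Th_\exists(Kv) = \Th_\exists(Lw). \]
\end{theorem}

The proof in \cite{Dit26} replaces both fields by complete discretely valued ones and then embeds one into the other.
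The replacement splits into two cases. One is Theorem~\ref{thm:adf}, and the other is handled using fields with two valuations.
The argument also requires a first-order axiomatisation of formal smoothness, obtained from a criterion in terms of Kähler differentials,
and a separability statement, obtained from geometric regularity.
Cohen's structure theory enters in order to make the final map injective.
See \cite[Corollary~2.10, Proposition~2.13, Lemma~2.25 and Section~3]{Dit26}.

Our main observation is that one need not reduce to discrete valuations, and that the map supplied by formal smoothness need not be injective.
Under (R4), \emph{any} homomorphism from \emph{any} valuation ring over $C$ to the residue field of a non-trivial henselian valuation
lifts to an embedding into an elementary extension, as long as that residue field is separable over $C$.
This is Proposition~\ref{prop:points}, stated there for finite tuples.
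We apply it, for saturated $(L,w)$, to the coarsening of $w$ with maximal ideal $\qq = \bigcap_j \mm_w^j$.
Each smoothness hypothesis is then used once, directly through its definition.
That on $\OO_v$ yields a homomorphism $\OO_v \to \OO_w/\qq$.
That on $\OO_w$ yields a first-order form of Mac Lane's criterion, which makes $\Frac(\OO_w/\qq)$ separable over $C$.

Several individual steps come from \cite{AF16,ADF23,Dit26}; they are identified in Remarks~\ref{rem:credit-fs} and~\ref{rem:credit-main}.
No result of those papers is assumed in the proof.
Beyond textbook field theory, valuation theory and model theory, we quote only two basic facts about large fields, stated in Section~\ref{sec:main}.

\section{Consequences of formal smoothness}
\label{sec:fs}

All ring homomorphisms from now on are $C$-algebra homomorphisms.
Let $\OO \supseteq C$ be a valuation ring and $\mm$ its maximal ideal.
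We call a homomorphism defined on $\OO$ \emph{continuous} if it vanishes on some power of $\mm$.

\begin{definition}[{\cite[Chapitre~0, Définition~19.3.1]{EGA}, \cite[Definition~2.1]{Dit26}}]\label{def:fs}
  The ring $\OO$ is \emph{formally smooth over $C$} if, whenever $B \to S$ is a surjection of $C$-algebras with nilpotent kernel,
  each continuous homomorphism $\OO \to S$ lifts to a continuous homomorphism $\OO \to B$.
\end{definition}

We refer to \cite[\S26]{Mat86} for $p$-bases and separability.
In characteristic $p>0$, Mac Lane's criterion says that an extension $E/C$ is separable if and only if
elements of $C$ which are linearly independent over $C^p$ remain so over $E^p$.
In particular, elementary extensions of fields are separable.
We shall use the following version of this condition modulo the ideal $\mm^p$.

\begin{definition}
  Let $C$ have characteristic $p>0$. We say that $\OO$ \emph{satisfies} (M) if,
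  for all $c_1, \dotsc, c_n \in C$ linearly independent over $C^p$ and all $x_1, \dotsc, x_n \in \OO$,
  \begin{equation}\tag{M}
    c_1 x_1^p + \dotsb + c_n x_n^p \in \mm^p \quad\Longrightarrow\quad x_1, \dotsc, x_n \in \mm .
  \end{equation}
  In characteristic zero we regard (M) as always satisfied.
\end{definition}

Finitely generated ideals of $\OO$ are principal, so $\mm^p = \bigcup_{y \in \mm} y^p \OO$.
Hence (M) is expressed by a set of $\Lval(C)$-sentences, and it passes to elementary extensions.

\begin{lemma}\label{lem:maclane}
  If $\OO$ is formally smooth over $C$, then it satisfies (M).
\end{lemma}
\begin{proof}
  We may assume that $C$ has characteristic $p>0$. Let $c_1, \dotsc, c_n \in C$ be linearly independent over $C^p$.
  Choose a $p$-basis $T$ of $C$ and a finite $T_0 \subseteq T$ with all $c_i \in C^p(T_0)$, and put $C' = C^p(T \setminus T_0)$.
  The monomials in $T_0$ with exponents less than $p$ form a basis of both $C^p(T_0)/C^p$ and $C/C'$,
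  so the $c_i$ are linearly independent over $C'$.

  Let $S = \OO/\mm^p$, with quotient map $x \mapsto \tilde x$, and regard $B = S \otimes_{C'} C$ as a $C$-algebra through the \emph{second} factor.
  Multiplication $B \to S$ is a surjection of $C$-algebras.
  Its kernel $I$ is generated by the finitely many elements $s \otimes 1 - 1 \otimes s$ with $s \in T_0$, whose $p$-th powers vanish since $s^p \in C'$.
  Thus $I$ is nilpotent, and $z^p = 0$ for all $z \in I$.

  Lift the quotient map $\OO \to S$ to $h \colon \OO \to B$.
  For $x \in \OO$ we have $h(x) - \tilde x \otimes 1 \in I$, and so $h(x^p) = \tilde x^p \otimes 1$.
  In particular $h(y^p) = 0$ for $y \in \mm$, whence $h(\mm^p) = 0$.
  If now $\sum_i c_i x_i^p \in \mm^p$, then
  \[ 0 = h\Big(\sum_i c_i x_i^p\Big) = \sum_i \tilde x_i^p \otimes c_i . \]
  By the linear independence of the $c_i$ over $C'$, every $\tilde x_i^p$ is zero, so every $x_i$ lies in $\mm$.
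\end{proof}

\begin{lemma}\label{lem:quotient}
  Let $(L,w)$ be an $\aleph_1$-saturated non-trivially valued field over $C$, and put $\qq = \bigcap_{j \geq 1} \mm_w^j$.
  \begin{enumerate}
  \item The ideal $\qq$ is a non-zero prime, and $\OO_w/\qq = \varprojlim_j \OO_w/\mm_w^j$.
  \item If $\OO_w$ satisfies (M), then $\Frac(\OO_w/\qq)$ is separable over $C$.
  \item If $(K,v)$ is a valued field over $C$ with $\OO_v$ formally smooth over $C$,
    then every embedding $\varphi \colon Kv \to Lw$ is induced by a local homomorphism $\psi \colon \OO_v \to \OO_w/\qq$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) If $\mm_w$ is not principal, then $\mm_w^2 = \mm_w$, so $\qq = \mm_w$ and the claim is clear.
  If $\mm_w = \varpi\OO_w$, then $\qq$ consists of the elements whose value exceeds all multiples of $w(\varpi)$, and so it is prime.
  By saturation $\qq \neq 0$, and every compatible system of congruences $X \equiv x_j \pmod{\varpi^j}$, $j \geq 1$, has a solution in $\OO_w$.

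  (2) Otherwise $C$ has characteristic $p>0$, and there is a relation $\sum_i c_i \xi_i^p = 0$
  with the $c_i \in C$ linearly independent over $C^p$ and the $\xi_i \in \Frac(\OO_w/\qq)$ not all zero.
  As $\OO_w/\qq$ is a valuation ring, we can scale the $\xi_i$ so that they all lie in it and one of them equals $1$.
  Lifts $x_i \in \OO_w$ then satisfy $\sum_i c_i x_i^p \in \qq \subseteq \mm_w^p$, and one of them is a unit. This contradicts (M).

  (3) The composite $\psi_1 \colon \OO_v \to Kv \to Lw = \OO_w/\mm_w$ is continuous.
  By Definition~\ref{def:fs}, a continuous $\psi_j \colon \OO_v \to \OO_w/\mm_w^j$ lifts to a continuous $\psi_{j+1} \colon \OO_v \to \OO_w/\mm_w^{j+1}$.
  Using (1), let $\psi$ be the limit of the resulting sequence.
\end{proof}

\begin{remark}\label{rem:credit-fs}
  Condition (M) says that the relative Frobenius map $C \otimes_{C^p} (\OO/\mm)^p \to \OO/\mm^p$ is injective.
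  Lemma~\ref{lem:maclane} is thus an elementary relative of the theorem of Radu and André on the relative Frobenius of a regular homomorphism \cite{Rad92,And93}.
  Here it takes the place of the first-order conditions of \cite[Section~6]{DF24} and \cite[Lemma~2.8]{Dit26}.
  Passing to $\OO_w/\qq$ in a saturated model is a classical device, also used in \cite{ADF23,Dit26}.
  The use of formal smoothness in Lemma~\ref{lem:quotient}(3) is Dittmann's:
  it is the first step in the proof of \cite[Lemma~2.25]{Dit26}, where the lift is quoted from \cite[Chapitre~0, Corollaire~19.3.11]{EGA}.
\end{remark}

\section{Existential theories and the lifting of points}
\label{sec:main}

A field $H$ is \emph{large} if it is existentially closed in $H(\!(t)\!)$.
We use that large fields form an elementary class \cite[Remark~1.3]{Pop96},
and that every field with a non-trivial henselian valuation is large (see \cite{Pop10}).
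The hypothesis of Theorem~\ref{thm:main} reads as follows.
\begin{enumerate}
\item[(R4)] If $H$ is a large field, and an extension field $M$ of $H$ carries a valuation which is trivial on $H$ and has residue field $H$,
  then $H$ is existentially closed in $M$ in the language of rings.
\end{enumerate}
It follows from local uniformisation; see \cite[Section~2]{ADF23}, and \cite{KK26} for a recent discussion.

By a \emph{coefficient field} of a valued field over $C$ we mean a subfield of the valuation ring which contains $C$ and maps onto the residue field.
The next lemma is \cite[Proposition~4.5]{ADF23}. We include the short argument.

\begin{lemma}\label{lem:coefficient}
  Let $(M,\mu)$ be a henselian valued field over $C$ with $M\mu/C$ separable.
  Then some elementary extension of $(M,\mu)$ has a coefficient field.
\end{lemma}
\begin{proof}
  A finitely generated subextension of $M\mu/C$ is a simple separable algebraic extension of a purely transcendental extension of $C$.
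  It therefore lifts to a subfield of $\OO_\mu$ containing $C$:
  lift the transcendence basis arbitrarily, and the last generator by Hensel's lemma.
  By compactness, all of $M\mu$ lifts to a subfield $C_1 \supseteq C$ of the valuation ring of some $(M_1,\mu_1) \succ (M,\mu)$.
  The extension $M_1\mu_1/M\mu$ is elementary, hence separable, so the construction can be repeated for $(M_1,\mu_1)$ over $C_1$.
  We obtain an elementary chain of valued fields $(M_j,\mu_j)$ and subfields $C_1 \subseteq C_2 \subseteq \dotsb$, where $C_{j+1}$ lifts $M_j\mu_j$.
  Then $\bigcup_j C_j$ is a coefficient field of the union of the chain.
\end{proof}

The following proposition is the only place where (R4) is applied.
It makes no assumption on the valuation ring $\OO$, or on the kernel of $\psi$.

\begin{proposition}[Lifting of points]\label{prop:points}
  Suppose that (R4) holds.
  Let $(L,u)$ be a henselian non-trivially valued field over $C$ whose residue field $E$ is separable over $C$.
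  Let $\OO \supseteq C$ be a valuation ring and $\psi \colon \OO \to E$ a homomorphism.
  If $a \in \OO^n$ satisfies a quantifier-free $\Lring(C)$-formula $\theta$,
  then so does some $b \in \OO_u^n$ with residue $\psi(a)$.
\end{proposition}
\begin{proof}
  Put $e_i = \psi(a_i)$, and let $(H,v_t)$ be the henselisation of the rational function field $E(t)$ for the $t$-adic valuation.
  The field $H$ is large and separable over $C$, and $v_t$ has value group $\mathbb{Z}$.
  We first find a solution of $\theta$ in $H$ with residue $e$, and then move it to $L$.

  The localisation of $\OO$ at $\ker\psi$ is a valuation ring, and $\psi$ embeds its residue field into $E \subseteq H$.
  Now any extension of the residue field of a valued field is realised by an extension of valued fields.
  (Adjoin elements one at a time, by transfinite recursion.
  For a transcendental element use the Gauss extension.
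  For an algebraic one adjoin a root of a monic lift of its minimal polynomial;
  by the fundamental inequality the residue field grows no further.)
  After henselising, we thus have a henselian valued field $(M,\mu)$ with residue field $H$,
  such that $\OO \subseteq \OO_\mu$ and the residue map restricts to $\psi$ on $\OO$.

  By Lemma~\ref{lem:coefficient}, some $(M^\ast,\mu^\ast) \succ (M,\mu)$ has a coefficient field $H^\ast$.
  We identify $H^\ast$ with the residue field, so that $C \subseteq H \prec H^\ast \subseteq M^\ast$.
  Consider the existential $\Lring(H)$-sentence
  \begin{equation}\label{eq:sentence}\tag{$\ast$}
    \exists X_1, \dotsc, X_n, Y_1, \dotsc, Y_n \Big( \theta(X) \land \bigwedge_{i=1}^n t\,(Y_i^2 + Y_i) = (X_i - e_i)^2 \Big).
  \end{equation}
  It holds in $M^\ast$ with $X = a$.
  Indeed, $\mu^\ast(a_i - e_i) > 0$ and $\mu^\ast(t) = 0$,
  so $Y^2 + Y - (a_i-e_i)^2/t$ reduces to $Y(Y+1)$ and has a root by Hensel's lemma.
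  Since $H^\ast$ is large, (R4) shows that \eqref{eq:sentence} holds in $H^\ast$, and hence in $H$.

  Let $x, y \in H^n$ be witnesses.
  If $v_t(y_i) < 0$, then the square $(x_i-e_i)^2$ would have the odd value $1 + 2v_t(y_i)$.
  Hence $v_t(y_i) \geq 0$, and therefore $v_t(x_i - e_i) > 0$ for all $i$.

  By Lemma~\ref{lem:coefficient} again, some $(L^\ast,u^\ast) \succ (L,u)$ has a coefficient field, and this contains a lift of $E$.
  Sending $t$ to any non-zero element of $\mm_u$ extends the lift to an embedding of valued fields $(E(t),v_t) \to (L^\ast,u^\ast)$ over $C$.
  By the universal property of the henselisation, it extends further to $(H,v_t)$.
  The image of $x$ satisfies $\theta$, lies in $\OO_{u^\ast}^n$ and has residue $e$.
  The existence of such a tuple is a first-order statement whose parameters are elements of $C$ and lifts of the $e_i$ to $\OO_u$,
  so it also holds in $(L,u)$.
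\end{proof}

In view of Lemma~\ref{lem:maclane}, the next theorem contains the monotonicity statement \cite[Proposition~3.5]{Dit26}.

\begin{theorem}\label{thm:embedding}
  Suppose that (R4) holds.
  Let $(K,v)$ be a valued field over $C$ with $\OO_v$ formally smooth over $C$.
  Let $(L,w)$ be a henselian non-trivially valued field over $C$ with $\OO_w$ satisfying (M).
  If $\Th_\exists(Kv) \subseteq \Th_\exists(Lw)$, then $(K,v)$ embeds over $C$ into an elementary extension of $(L,w)$.
  In particular, $\Th_\exists(K,v) \subseteq \Th_\exists(L,w)$.
\end{theorem}
\begin{proof}
  The hypotheses on $(L,w)$ are first-order, so we may take it to be $\lambda^+$-saturated for an infinite cardinal $\lambda \geq \lvert K \rvert$.
  Then $Lw$ is $\lambda^+$-saturated as well, and the inclusion of existential theories gives an embedding $\varphi \colon Kv \to Lw$.
  Let $\qq$ and $\psi \colon \OO_v \to \OO_w/\qq$ be as in Lemma~\ref{lem:quotient}.

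  Let $u$ be the valuation on $L$ with ring $(\OO_w)_\qq$. Its maximal ideal is $\qq$ and its residue field is $E = \Frac(\OO_w/\qq)$.
  It is henselian, being a coarsening of a henselian valuation \cite[Corollary~4.1.4]{EP05}.
  By Lemma~\ref{lem:quotient}, $u$ is non-trivial and $E/C$ is separable.
  So Proposition~\ref{prop:points} applies to $\psi \colon \OO_v \to E$:
  any quantifier-free $\Lring(C)$-formula satisfied by a tuple $a \in \OO_v^n$ is satisfied by some $b \in \OO_u^n$ with $u$-residue $\psi(a)$.
  As $\psi(a_i) \in \OO_w/\qq$ and $\mm_u = \qq \subseteq \mm_w$,
  the element $b_i$ lies in $\OO_w$ and has $w$-residue $\varphi(a_i + \mm_v)$.

  In other words, the quantifier-free $\Lring(C)$-type of an enumeration of $\OO_v$,
  together with the conditions that each variable lie in $\OO_w$ and have the residue prescribed by $\varphi$, is finitely satisfiable in $(L,w)$.
  It involves at most $\lambda$ variables and parameters, so it is realised.
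  This gives an injective homomorphism $\iota \colon \OO_v \to \OO_w$ with $\iota(\mm_v) \subseteq \mm_w$, which extends to a field embedding $K \to L$.
  For $x \in K \setminus \OO_v$ we have $x^{-1} \in \mm_v$, so $\iota(x)^{-1} \in \mm_w$ and $\iota(x) \notin \OO_w$.
  Thus $\iota$ is an embedding of valued fields.
\end{proof}

\begin{corollary}[Theorem~\ref{thm:main}]\label{cor:ake}
  Suppose that (R4) holds.
  If $(K,v)$ and $(L,w)$ are henselian non-trivially valued fields over $C$ whose valuation rings are formally smooth over $C$, then
  \[ \Th_\exists(K,v) \subseteq \Th_\exists(L,w) \iff \Th_\exists(Kv) \subseteq \Th_\exists(Lw), \]
  and by symmetry the same holds with equalities in place of the inclusions.
\end{corollary}
\begin{proof}
  The implication from right to left follows from Lemma~\ref{lem:maclane} and Theorem~\ref{thm:embedding}.
  For the other, note that an element $x$ of a valuation ring has non-zero residue if and only if $\exists z\,(xz = 1 \land z \in \OO)$,
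  and residue zero if and only if $x = 0 \lor \exists z\,(xz = 1 \land z \notin \OO)$.
  Letting the variables range over the valuation ring, we can therefore translate each existential $\Lring(C)$-sentence about the residue field
  into an existential $\Lval(C)$-sentence, uniformly for all valued fields over $C$.
\end{proof}

\begin{remark}\label{rem:credit-main}
  Applying (R4) to a coefficient field of an elementary extension is the idea of \cite[Corollary~4.6]{ADF23}; see also \cite[Proposition~4.1]{AF26}.
  The quadratic equations in \eqref{eq:sentence} are a variant of Julia Robinson's definition of a valuation ring from a uniformiser,
  which appears in \cite[Lemma~4.9]{ADF23} and \cite[Lemma~3.4]{Dit26}.
  Embedding the henselisation of a rational function field by way of a lifted residue field is familiar from \cite{AF16,ADF23}.
  The difference in Proposition~\ref{prop:points} is that this henselisation also serves as the \emph{residue field} of an extension of $\Frac(\OO)$.
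  Robinson's equations then refer only to the auxiliary variable $t$, and neither of the given valuations needs a uniformiser.
  This is why residue fields which are separable over $C$ and those which are not can be treated together.
\end{remark}

\begin{remark}
  Theorem~\ref{thm:embedding} gives explicit axioms.
  Under (R4), for $(K,v)$ as in Theorem~\ref{thm:main}, an existential $\Lval(C)$-sentence holds in $(K,v)$ if and only if it follows from
  the axioms for henselian non-trivially valued fields over $C$, the scheme (M), and the statement that the residue field satisfies $\Th_\exists(Kv)$.
  Further consequences of monotonicity, including the applications to function fields,
  are derived with additional arguments in \cite[Theorem~3.7, Remark~3.10 and Section~4]{Dit26}. We do not revisit those deductions.
\end{remark}

\end{document}
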